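\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Question}{Question}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}
\def\Q{{\mathbb Q}}\def\Z{{\mathbb Z}}\def\R{{\mathbb R}}
\def\CP{{\mathbb{CP}}}\def\cF{{\mathcal F}}
\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\ev}{ev}\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\def\vir{{\rm vir}}\def\pt{{\rm pt}}

\begin{document}

\title[A gap theorem for minimal Hamiltonian circle actions]
{A gap theorem for Hamiltonian circle actions with minimal even Betti numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact symplectic $2n$-manifold with a Hamiltonian circle action and the even Betti numbers of $\CP^n$. Tolman asked whether $M$ has the integral cohomology groups of $\CP^n$, and whether its cohomology ring determines its Chern classes; she proved both for $n=3$. We show, in every dimension and for arbitrary fixed sets, that if $c_1(M)$ is divisible by an integer greater than $\frac{n+1}{2}$, then modulo torsion $M$ has the cohomology ring, Chern classes and weights of $\CP^n$ or of an odd dimensional quadric. This fails at $\frac{n+1}{2}$. We also answer Tolman's first question affirmatively in dimension ten, with no assumption on $c_1(M)$.
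\end{abstract}

\maketitle

\section{Introduction}

Petrie's conjecture predicts that a homotopy projective space with a circle action has standard Pontrjagin classes. Tolman \cite{T} proposed that for Hamiltonian actions a much weaker hypothesis should control the topology. Let the circle act faithfully, with a moment map, on a compact connected symplectic manifold $(M,\omega)$ of dimension $2n$. We call $M$ {\bf minimal} if $H^{2i}(M;\R)=\R$ for $0\le i\le n$.

\begin{Question}[\cite{T}]\label{Q}\rm
Suppose that $M$ is minimal. Are the groups $H^j(M;\Z)$ those of $\CP^n$? Does the ring $H^*(M;\Z)$ determine $c(M)$?
\end{Question}

The main theorem of \cite{T} answers both parts for $n=3$. Four rings occur: those of $\CP^3$, of the quadric $\widetilde G_2(\R^5)$, and of the Fano threefolds $V_5$ and $V_{22}$; see \cite{Mc}. In higher dimensions the published results restrict the fixed set. Li and Tolman \cite{LT} treat two fixed components. Godinho and Sabatini \cite{GS} and Jang and Tolman \cite{JT} treat isolated fixed points for $n=4$.

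Let $x\in H^2(M;\Z)$ be a generator modulo torsion, with the sign of $[\omega]$. Modulo torsion, $c_1(M)=\kappa x$ for a positive integer $\kappa$, the {\bf Fano index}. The four threefolds above have $\kappa=4,3,2,1$. For isolated fixed points, the cases $\kappa=n+1$ and $\kappa=n$ are understood through the work of Hattori \cite{Ha} and Li \cite{L1}; see also \cite{S,L3}. In that setting $\kappa$ divides $c_1c_{n-1}[M]=n(n+1)^2/2$. This rules out some smaller values, but it allows, for example, $(n,\kappa)=(12j-1,8j)$ for every $j$. Our first theorem excludes the whole range $\frac{n+1}2<\kappa<n$, and allows any fixed set.

\begin{Theorem}\label{thm:1}
Let $M$ be minimal of dimension $2n$. If $\kappa>\frac{n+1}{2}$, then one of the following holds.
\begin{itemize}
\item[(A)] $H^*(M;\Z)=\Z[x]/(x^{n+1})$ and $c(M)=(1+x)^{n+1}$.
\item[(B)] $n\ge3$ is odd and, modulo torsion,
$$H^*(M;\Z)=\Z[x,y]/(x^{(n+1)/2}-2y,\,y^2),\qquad c(M)=\frac{(1+x)^{n+2}}{1+2x}.$$
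\end{itemize}
In case {\rm (B)} there is no torsion if every fixed component has dimension at most eight.
\end{Theorem}

\begin{Remark}
The inequality cannot be made weak. Both $V_5$ and the ten dimensional adjoint variety of $G_2$ (see \cite{L2}) are minimal with $\kappa=\frac{n+1}2$.
\end{Remark}

\begin{Remark}
By Kobayashi and Ochiai \cite{KO}, it follows that a Fano $n$-fold with a non-trivial ${\mathbb C}^*$ action, the even Betti numbers of $\CP^n$, and index greater than $\frac{n+1}2$ is a projective space or a quadric.
\end{Remark}

As in \cite[Theorem 2]{T}, the action itself is also constrained.

\begin{Theorem}\label{thm:2}
Under the assumptions of Theorem~\ref{thm:1}, there are a linear circle action on $\CP^n$ in case {\rm (A)}, or on the quadric $\widetilde G_2(\R^{n+2})$ in case {\rm (B)}, and a bijection between its fixed components and those of $M$, with the following property. For each integer $w$, the weight $w$ subbundles of the tangent bundles along corresponding components have the same rank, and their rational Chern classes are the same polynomials in $x$.
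\end{Theorem}

Our third theorem has no assumption on the Fano index or on the fixed set.

\begin{Theorem}\label{thm:3}
If $M$ is minimal of dimension ten, then $H^j(M;\Z)=H^j(\CP^5;\Z)$ for all $j$.
\end{Theorem}

The proof of Theorem~\ref{thm:1} uses Gromov--Witten theory. When $2\kappa>n+1$, the equivariant quantum differential equation is hypergeometric, so the coefficients of the $J$-function are explicit products. Localization says that their poles are governed by the weights. Every other pole must cancel, and counting these cancellations at the minimum and the maximum determines the equation. Reading the $J$-function through its poles is an idea of Givental \cite{Gi}, and the quantum differential equations of Fano manifolds with minimal cohomology were studied by Golyshev \cite{Go}. Holmes \cite{Ho} recently used Gromov--Witten localization to characterize projective spaces and quadrics among GKM spaces of pseudoindex at least $n$.

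\subsection*{Open questions}
We do not settle Question~\ref{Q} in general. The range $\kappa\le\frac{n+1}2$ remains open; in dimension ten, what remains is the second part for $\kappa\le3$. We also cannot exclude torsion in case (B) when there is a fixed component of dimension at least ten.

In \S\ref{s:back} we fix notation. In \S\ref{s:K} we treat $\kappa\ge n$ by index theory, and in \S\ref{s:gap} we show that $2\kappa>n+1$ forces $\kappa\ge n$. Torsion is handled in \S\ref{s:tor}, which completes the proofs of Theorems~\ref{thm:1} and \ref{thm:2}. Theorem~\ref{thm:3} is proved in \S\ref{s:ten}.

\section{Background}\label{s:back}

Cohomology has rational coefficients unless we say otherwise, and $H^*_{S^1}(\pt)=\Q[t]$. For a fixed component $F$, let $2(n_F-1)$ be its dimension, $2\lambda_F$ its Morse index, $N_F=\bigoplus_w N_w$ its normal bundle split by weights, and $\Gamma_F$ the sum of its weights.

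We use the following facts, valid for every compact Hamiltonian circle manifold \cite[\S2]{T}. The moment map is perfect over $\Q$. The module $H^*_{S^1}(M)$ is free, surjects onto $H^*(M)$, and injects into the cohomology of the fixed set. A class which vanishes on all components below $F$ restricts on $F$ to a multiple of the equivariant Euler class $e(N_F^-)$ of the negative normal bundle, and every multiple occurs.

From now on $M$ is minimal. By \cite[\S3]{T}, distinct fixed components have distinct moment images, $b_{2i}(F)=1$ for $0\le i<n_F$, and
\begin{equation}\label{split}
\sum_F n_F=n+1,\quad \lambda_F=\sum_{F'\text{ below }F}n_{F'},\quad H^j(M;\Z)=\bigoplus_F H^{j-2\lambda_F}(F;\Z).
\end{equation}

Lift $x$ to $u\in H^2_{S^1}(M;\Z)$. Rationally $u|_F=x-a_Ft$, where the integers $a_F$, the {\bf levels}, increase with the moment map. We normalize them so that the minimum $F_{\min}$ has level $0$, and we let $\Delta$ be the level of the maximum $F_{\max}$. Since $c_1^{S^1}(M)=\kappa u+\Gamma_{\min}t$, we have $\Gamma_F=\Gamma_{\min}-\kappa a_F$. Put
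$$r=n+1-\kappa,\qquad a_*=\sum_F n_Fa_F-\Gamma_{\min},\qquad f=\prod_F(u+a_Ft)^{n_F}.$$
The class $f$ vanishes on the fixed set, so $H^{\rm even}_{S^1}(M)=\Q[u,t]/(f)$. Restriction to $F$ is reduction modulo $(u+a_Ft)^{n_F}$.

Let $x^i$ be $m_i>0$ times a generator of $H^{2i}(M;\Z)/{\rm torsion}$. Then $m_im_j$ divides $m_{i+j}$, and $m_im_{n-i}=m_n$ by Poincar\'e duality.

Each of the next two lemmas has a counterpart for positive weights, obtained by reversing the action.

\begin{Lemma}\label{euler}
The product of the absolute values of the negative weights at $F$ is
$m_{\lambda_F}^{-1}\prod_{a_{F'}<a_F}(a_F-a_{F'})^{n_{F'}}$.
For $0\le j<n_F$, the class $x^j|_F$ is $m_{\lambda_F+j}/m_{\lambda_F}$ times a generator of $H^{2j}(F;\Z)/{\rm torsion}$.
\end{Lemma}

\begin{proof}
The class $\prod_{a_{F'}<a_F}(u+a_{F'}t)^{n_{F'}}$ has degree $2\lambda_F$ and vanishes below $F$. On the sublevel set just above $F$ it is therefore a constant multiple of the equivariant Thom class of $N_F^-$. Setting $t=0$ and using \eqref{split} shows that the constant is $\pm m_{\lambda_F}$, and gives the second claim. Restricting to a point of $F$ gives the first.
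\end{proof}

\begin{Lemma}\label{isotropy}
Let $k\ge1$. Fixed components in the same component of $M^{\Z_k}$ have congruent levels and congruent weights modulo $k$. The equivariant Euler class of $\bigoplus_{w<0,\,k|w}N_w$ on $F$ divides
$$\prod_{a_{F'}<a_F,\ k\mid a_F-a_{F'}}\bigl(x+(a_{F'}-a_F)t\bigr)^{n_{F'}}.$$
In particular, every weight satisfies $|w|\le\Delta$.
\end{Lemma}

\begin{proof}
Let $L$ be the equivariant line bundle with first Chern class $u$. The representations of $\Z_k$ on the fibers of $L$ and $TM$ are locally constant along $M^{\Z_k}$, which proves the first claim. Let $Z$ be the component of $M^{\Z_k}$ containing $F$. The product of the classes $(u+a_{F'}t)^{n_{F'}}$ over the indicated $F'$ vanishes on all fixed components of $Z$ below $F$, which proves the second. For the last claim, take $k=|w|$ and compare degrees.
\end{proof}

\section{The case that the Fano index is at least $n$}\label{s:K}

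\begin{Proposition}\label{prop:K}
We have $r\ge0$. If $r\le1$, put $v=u+a_*t$. Then $\ch^{S^1}(TM)$ equals
$$E=\sum_F n_Fe^{u+a_Ft}-1+r\,(e^v-e^{2v}).$$
Moreover, {\rm (A)} holds modulo torsion if $r=0$, and {\rm (B)} holds if $r=1$. The conclusion of Theorem~\ref{thm:2} holds in both cases, and $\Delta=2a_*$ if $r=1$.
\end{Proposition}

\begin{proof}
{\bf Step 1: the Todd class.} Put $T=e^t$. The equivariant index $\chi(L^j)=\int_Me^{ju}\Td^{S^1}(M)$ is a Laurent polynomial in $T$. We recall Hattori's vanishing argument \cite{Ha}. Let $\sigma^\pm_F$ be the sum of the absolute values of the positive, respectively negative, weights at $F$. Let $0\le i\le\kappa$ and $\epsilon=i/\kappa$. In the fixed point formula for $T^{-\epsilon\Gamma_{\min}}\chi(L^{-i})$, the contribution of $F$ is
$$O\bigl(T^{-\epsilon\sigma_F^+-(1-\epsilon)\sigma_F^-}\bigr)\text{ as }T\to\infty,\qquad
O\bigl(T^{(1-\epsilon)\sigma_F^++\epsilon\sigma_F^-}\bigr)\text{ as }T\to0.$$
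Hence $\chi(L^{-i})=0$ for $0<i<\kappa$, and $\chi(L^0)$ is a constant integer $\tau$. The identity $\Td^{S^1}(M)e^{-c_1^{S^1}(M)}=\Td^{S^1}(T^*M)$ then gives $\chi(L^{-\kappa})=(-1)^n\tau T^{\Gamma_{\min}}$.

Write $\Td(\eta)=\eta/(1-e^{-\eta})$. The powers $1,e^{-u},\dots,e^{-nu}$ form a basis of $\Q[[u,t]]/(f)$ over $\Q[[t]]$. So there is a polynomial $P\neq0$ of degree at most $n$ over $\Q[[t]]$ with
$$\Td^{S^1}(M)=P(e^{-u})\prod_F\Td(u+a_Ft)^{n_F}.$$
The integral over $M$ of a class $R(u)$ is $m_n\sum\Res R\,du/f$. Substituting $s=e^{-u}$, we obtain
$$\chi(L^j)=m_n(\Res_{s=0}+\Res_{s=\infty})\frac{P(s)\,s^{-j-1}\,ds}{\prod_F(1-sT^{-a_F})^{n_F}}.$$
For $j<0$ only the residue at infinity appears, so the vanishing above says that $\deg P\le r$. In particular $r\ge0$. Taking $j=0$ and $j=-\kappa$ shows that the coefficients of $s^0$ and $s^r$ are $\tau/m_n$ and $T^{-a_*}\tau/m_n$.

Now let $r\le1$. Then $P=(\tau/m_n)(1+sT^{-a_*})^r$, and evaluating at $u=t=0$ gives $m_n=2^r\tau$. Since $\Td(v)/\Td(2v)=(1+e^{-v})/2$, the Todd class of $M$ is that of a virtual bundle with Chern character $E$. Taking logarithms, $\ch^{S^1}(TM)$ and $E$ agree in all degrees divisible by four.

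{\bf Step 2: the normal bundles.} Fix $F$ and write $E|_F=\sum_wE_we^{wt}$ with $E_w\in H^*(F)$. Let $*$ denote the involution $x\mapsto-x$. Step 1 gives
\begin{equation}\label{even}
\ch N_w+(\ch N_{-w})^*=E_w+E_{-w}^*\qquad(w>0).
\end{equation}
Put
$$\delta^-=\sum_{a_{F'}<a_F}n_{F'}(a_F-a_{F'})-\sigma_F^-,\qquad \delta^+=\sum_{a_{F'}>a_F}n_{F'}(a_{F'}-a_F)-\sigma_F^+.$$
Comparing ranks in \eqref{even} gives $\delta^++\delta^-=r|a_*-a_F|$. The formula for $\Gamma_F$ gives $\delta^+-\delta^-=r(a_*-a_F)$. After possibly reversing the action, we may assume that $r=0$ or $a_F\le a_*$, so that $\delta^-=0$.

For each $k$, let $\delta_k\ge0$ be half the difference of the degrees of the two classes in Lemma~\ref{isotropy}. With Euler's function $\varphi$, we have $\delta^-=\sum_k\varphi(k)\delta_k$. So every $\delta_k$ vanishes, and the two classes are proportional. By descending induction on $k$, the equivariant Euler class of $N_{-k}$ is $(x-kt)^{n'}$, where $n'=n_{F'}$ if some $F'$ has level $a_F-k$, and $n'=0$ otherwise. Thus $\ch N_w=E_w$ for $w<0$. By \eqref{even}, the same holds for $w>0$.

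{\bf Step 3: the tangent bundle.} Let $1\le j\le n$. The degree $2j$ part of $\ch^{S^1}(TM)-E$ is a homogeneous polynomial of degree $j$ in $u$ and $t$. By Step 2, it restricts on each $F$ to a multiple of $x^j$, so it is divisible by $(u+a_Ft)^{\min(j,n_F)}$. Since $\sum_F\min(j,n_F)>j$, it is zero. Therefore $\ch(TF)=E_0$ for each $F$, and $\ch^{S^1}(TM)=E$.

{\bf Step 4: the ring.} Minimality gives $\chi(M)\le n+1$, with equality only if the odd Betti numbers vanish. If $r=0$, then $c(M)=(1+x)^{n+1}$ and $\chi(M)=(n+1)m_n$, so $m_n=1$. If $r=1$, then $c(M)=(1+x)^{n+2}/(1+2x)$ and $\chi(M)=(\lfloor n/2\rfloor+1)m_n$. As $m_n=2\tau$ is even, $n$ is odd and $m_n=2$; also $n\ne1$, since $m_1=1$. In both cases the odd Betti numbers vanish, and the relations among the $m_i$ determine the ring modulo torsion.

If $r=0$, then $E$ is the Chern character for the action on $\CP^n$ with weights $a_F$ of multiplicity $n_F$. Let $r=1$ and $a_F\ne a_*$. For $w=2(a_*-a_F)$ we have $\ch N_w=n'e^x-e^{2x}$, where $n'$ is the multiplicity of the level $2a_*-a_F$. So $N_w$ has rank $n'-1\ge0$, while $c_{n'}(N_w)=\pm x^{n'}$. Hence $n_F\le n'$, and by symmetry $n_F=n'$. The levels are thus symmetric about $a_*$. So $E$ is the Chern character for the action on the quadric in $\CP^{n+1}$ with weights $a_F-a_*$ of multiplicity $n_F$, together with one more zero weight.
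\end{proof}

\section{The case that the Fano index is greater than $\frac{n+1}2$}\label{s:gap}

\begin{Proposition}\label{prop:gap}
If $2\kappa>n+1$, then $r\le1$.
\end{Proposition}

We use equivariant genus zero Gromov--Witten theory \cite{Gi}. For symplectic manifolds, the virtual classes, descendants, axioms and virtual localization formula are provided by \cite{HS,Hi}. Fix an invariant compatible almost complex structure. Let $\overline{\mathcal M}_d$ be the space of stable spheres with one marked point and degree $d$ with respect to $x$. Let $\psi$ be the first Chern class of the cotangent line at the marked point. Put $J_0=1$ and
$$J_d=\ev_*\frac{[\overline{\mathcal M}_d]^\vir}{z(z-\psi)},\qquad J=\sum_{d\ge0}q^dJ_d,$$
where $z$ has degree $2$ and $q$ has degree $2\kappa$. We need two standard statements.

\begin{itemize}
\item[(G1)] Let $\nabla=u*{}+zq\partial_q$, where $*$ is the equivariant quantum product, and let $D=u+zq\partial_q$. There is a $\Q[t,z,q]$-linear operator $\mathsf S$ with $\mathsf S(1)=J$ and $\mathsf S\nabla=D\mathsf S$. This follows formally from the string, divisor and topological recursion relations.
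\item[(G2)] For each fixed component $F$,
$$J_d|_F=e(N_F)\sum_{\cF}\ev_*\frac{[\cF]^\vir}{z(z-\psi)\,e(N^\vir)},$$
where $\cF$ runs over the pieces of the fixed set of $\overline{\mathcal M}_d$ whose marked point maps to $F$. Here $N^\vir$ is the moving part of the deformation complex. The class $[\cF]^\vir$ is the fundamental class wherever the invariant part of the obstruction space vanishes.
\end{itemize}

\begin{Lemma}\label{hyper}
If $2\kappa>n+1$, there is a homogeneous polynomial $g(u,t,z)$ of degree $r$ such that $f(\nabla)1=qg$ and
$$f(u+dz)\,J_d=g(u+(d-1)z)\,J_{d-1}\qquad(d\ge1).$$
\end{Lemma}

\begin{proof}
The class $f(\nabla)1$ vanishes modulo $q$ and has degree $2(n+1)<4\kappa$. So it equals $qg$ for a polynomial $g$ of degree $r<\kappa$. For degree reasons $\nabla^k1=u^k$ when $k<\kappa$, so $g=g(\nabla)1$. Applying $\mathsf S$ gives $f(D)J=q\,g(D)J$.
\end{proof}

For the rest of this section, set $t=-1$. Then $u|_F=x+a_F$, $f(\xi)=\prod_F(\xi-a_F)^{n_F}$, and $g(\xi,z)$ has total degree at most $r$. Fix $p\in F_{\min}$. Lemma~\ref{hyper} gives
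\begin{equation}\label{prod}
J_d|_p=\frac{\prod_{k=0}^{d-1}g(kz,z)}{\prod_{k=1}^df(kz)}.
\end{equation}
Let $\rho$ be the rank of the normal bundle $N=\bigoplus N_w$ of $F_{\min}$. For $\theta>0$, put
$$e_\theta(z)=\prod_{w\theta\in\Z}\ \prod_{\eta}\bigl(\eta+w(\theta z-1)\bigr),$$
where $\eta$ runs over the Chern roots of $N_w$.

\begin{Lemma}\label{poles}
\begin{enumerate}
\item For all $d$, the function $e_\theta(z)\,J_d|_{F_{\min}}$ has no pole at $z=1/\theta$.
\item If $\theta$ is a positive integer, then $J_{\theta\Delta}|_p$ has a pole of order exactly $\rho$ at $z=1/\theta$. For $\theta=1$ its leading coefficient is $\pm1/\prod|w|!$, where $w$ runs over the weights at both $F_{\min}$ and $F_{\max}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In (G2), a pole at $z=1/\theta$ can come only from the union $\cF$ of the pieces on which the tangent line $\mathbb T$ at the marked point has weight $1/\theta$. There $\psi-1/\theta$ is nilpotent. For a stable map in $\cF$, the circle rotates the component containing the marked point. By stability this component is not contracted, and so its rays map to gradient trajectories leaving $F_{\min}$.

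Identify a level set of the moment map just above the minimum with the sphere bundle $S(N)$. The marked component meets it in a circle, which we identify with the unit circle of $\mathbb T$, and maps this circle equivariantly onto an orbit. We obtain a continuous map $\pi\colon\cF\to S(N)/S^1$. Flowing downward shows that its projection to $F_{\min}$ is homotopic to $\ev$. The component of the orbit in $N_w$ vanishes unless $w\theta\in\Z$. So we also obtain an invariant, nowhere zero section of
$$\bigoplus_{w\theta\in\Z}\ev^*N_w\otimes(\mathbb T^*)^{w\theta}.$$
The equivariant Euler class of this bundle is $e_\theta(\psi)$, so $e_\theta(\psi)=0$ on $\cF$. Therefore $e_\theta(z)/(z-\psi)$ is a polynomial in $z$, which proves (1).

Now let $\theta$ be an integer and $d=\theta\Delta$. By the previous paragraph, $\psi-1/\theta$ is $\pm1/\theta$ times the pullback of the Euler class of $S(N)\to S(N)/S^1$. The $(\rho-1)$st power of that Euler class integrates to $\pm1/\Lambda$ over a fiber of $S(N)/S^1\to F_{\min}$, where $\Lambda$ is the product of the weights at $p$. Also $e(N)|_p=\pm\Lambda$. Hence the coefficient of $(z-1/\theta)^{-\rho}$ in $J_d|_p$ is
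$$\pm\theta^{2-\rho}\int_{[\cF]^\vir}\frac{\pi^*[\pt]}{e(N^\vir)}.$$

Represent $[\pt]$ by a free orbit that flows to $F_{\max}$; such orbits form an open dense set. The orbit sweeps out a sphere of degree $\Delta$. The $\theta$-fold cover of this sphere already has degree $d$, so it is the only stable map in the fiber of $\pi$. The invariant part of its linearized Cauchy--Riemann operator is the linearization of the gradient flow equation. This is surjective, because the set of points flowing out of $F_{\min}$ is open. Near this stable map, $\cF$ is thus regular and is identified with an open subset of $S(N)/S^1$, with automorphism group $\Z_\theta$. So the integral is $1/\theta$ times the value of $1/e(N^\vir)$ at this map, which is not zero.

Finally let $\theta=1$. The pullback of $TM$ is equivalent in equivariant $K$-theory to a sum of line bundles with weights $w\ge0$ and $w'\le0$ at the two poles. The index of such a summand has the weights $w',w'+1,\dots,w$. The infinitesimal automorphisms of the pointed domain have weights $0$ and $\pm1$. Hence $e(N^\vir)=\pm\prod w!\,|w'|!$.
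\end{proof}

\begin{Lemma}\label{g}
If $2\kappa>n+1$, then $g=C(2\xi+z-\Delta)^r$ with $C\neq0$. If $r\ge1$, then the subbundle $N_\Delta$ on $F_{\min}$ has rank $n_{\max}-r$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{poles}(2) and \eqref{prod}, $g(kz,z)$ is not identically zero for any integer $k\ge0$. In particular $g\ne0$, and we may assume that $r\ge1$.

{\bf Step 1: forced zeros.} For real $\theta>0$, define
$$\mu(\theta)=\sum_{a_F>0,\ a_F\theta\in\Z}n_F-\#\{\text{weights }w>0\text{ at }p\mid w\theta\in\Z\}.$$
This function has period one, is supported in a lattice containing $\frac1\Delta\Z$, and satisfies $\sum_{0<\theta\le1}\mu(\theta)=a_*$. At integers, $\mu=\rho-\rho=0$. All levels and weights are at most $\Delta$, so
\begin{equation}\label{window}
\mu(\theta)=0\quad\text{if }{\rm dist}(\theta,\Z)<1/\Delta.
\end{equation}
Take $d=\lfloor\Delta\theta\rfloor$ in \eqref{prod}. At $z=1/\theta$, the denominator vanishes to order equal to the first term of $\mu(\theta)$. By Lemma~\ref{poles}(1), the order of the pole is at most the second term. Therefore
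\begin{equation}\label{zeros}
\sum_{0\le k\le\Delta\theta-1}\ord_{z=1/\theta}\,g(kz,z)\ \ge\ \mu(\theta).
\end{equation}

{\bf Step 2: counting.} Let $\phi_1(z),\dots,\phi_{r'}(z)$ be the roots $\xi$ of $g(\xi,z)$ that remain bounded as $z\to0^+$, with multiplicity; so $r'\le r$. They are convergent Puiseux series. Their limits $\beta_j$ are the roots of $(z^{-e}g)(\xi,0)$, where $z^e$ is the largest power of $z$ dividing $g$. Put $y_j(\theta)=\theta\phi_j(1/\theta)$. Then $y_j'(\theta)\to\beta_j$ as $\theta\to\infty$, and no $y_j$ is a constant nonnegative integer. We will use repeatedly that a real Puiseux series is either zero or eventually of one strict sign.

For a large $\theta_0$, let
$$\Theta_j=\{\theta\ge\theta_0\mid y_j(\theta)\in\Z\cap[0,\Delta\theta]\},\qquad \nu(\theta)=\#\{j\mid\theta\in\Theta_j\}.$$
A nonconstant $y_j$ has nonzero derivative for large $\theta$, so it contributes at most $1$ to the left side of \eqref{zeros}. Hence $\nu(\theta)\ge\mu(\theta)$ for $\theta\ge\theta_0$.

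Call $j$ {\bf active} if $\Theta_j$ is unbounded. In that case $y_j$ is real and nonconstant, and $0\le y_j\le\Delta\theta$ for large $\theta$. So $\beta_j\in[0,\Delta]$, and $\Theta_j$ has $\beta_jX+o(X)$ elements below $X$. It follows that
$$a_*\le\sum_{j\text{ active}}\beta_j\le\sum_{\beta_j\in[0,\Delta]}\beta_j.$$
Reversing the action replaces $a_F$ by $\Delta-a_F$ and $g(\xi,z)$ by $\pm g(\Delta-\xi,-z)$. It therefore replaces $\beta_j$ by $\Delta-\beta_j$, and $a_*$ by $r\Delta-a_*$. Thus
$$r\Delta-a_*\le\sum_{\beta_j\in[0,\Delta]}(\Delta-\beta_j).$$
Adding the two inequalities shows that $r'=r$, that every $\beta_j$ lies in $[0,\Delta]$, and that equality holds throughout. In particular, $j$ is active if $\beta_j>0$, and $\sum_{\theta_0\le\theta\le X}(\nu-\mu)(\theta)=o(X)$. Since $\nu-\mu$ is a nonnegative integer, there are arbitrarily large integers $K$ with $\nu=\mu$ on $[K-2,K+2]$.

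{\bf Step 3: locating the roots.} For such a $K$, \eqref{window} shows that no active $y_j$ takes an integer value on the open interval $(K-1/\Delta,K+1/\Delta)$. But $y_j$ increases by $2\beta_j/\Delta+o(1)$ across this interval. Hence $\beta_j\le\Delta/2$ for all $j$. Reversing the action gives the opposite inequality, so $\beta_j=\Delta/2$.

Now each $y_j$ increases by $1+o(1)$ across the interval without meeting an integer. So it takes consecutive integer values at two points within $o(1)$ of $K\pm1/\Delta$. These points lie in the support of $\mu$, so for large $K$ they are exactly $K\pm1/\Delta$. Consequently $\mu(1/\Delta)=r$, which is the claim about $N_\Delta$.

Moreover, the Puiseux series $y_j(\theta+2/\Delta)-y_j(\theta)-1$ has arbitrarily large zeros, and so it vanishes. Then $y_j-\Delta\theta/2$ is periodic, hence is a constant $\gamma_j$. Therefore $g$ is a constant multiple of $\prod_{j=1}^r(\xi-\Delta/2-\gamma_jz)$. Finally, \eqref{zeros} at $\theta=1/\Delta$ says that $g(0,z)$ vanishes to order $r$ at $z=\Delta$. So every $\gamma_j$ equals $-1/2$.
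\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
Suppose that $r\ge2$. After possibly reversing the action, $n_{\min}\ge n_{\max}$; write $m=n_{\max}$. Put $\epsilon=z-\Delta$. Near $\epsilon=0$,
$$J_1|_{F_{\min}}=\frac{g(x,z)}{f(x+z)}=\frac{(2x+\epsilon)^r}{(x+\epsilon)^m}\cdot(\text{unit}).$$
By Lemma~\ref{poles}(1), $\prod_\eta(\eta+\epsilon)\cdot(2x+\epsilon)^r/(x+\epsilon)^m$ has no pole at $\epsilon=0$, where $\eta$ runs over the $m-r$ Chern roots of $N_\Delta$. This expression is homogeneous of degree zero in $x$ and $\epsilon$, so it equals $1$. Hence $c(N_\Delta)=(1+x)^m/(1+2x)^r$.

Since $m-1>m-r$ and $x^{m-1}|_{F_{\min}}\ne0$, the coefficient of $x^{m-1}$ in this series must vanish. That coefficient is the residue at $0$ of $\bigl(\frac{1+x}x\bigr)^m(1+2x)^{-r}dx$. There is no residue at infinity, because $r\ge2$. Substituting $s=1+2x$ at the remaining pole, we find that it is $\pm\frac12$ times the coefficient of $s^{r-1}$ in $\bigl(\frac{1+s}{1-s}\bigr)^m$. This coefficient is positive, a contradiction.
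\end{proof}

\section{Torsion}\label{s:tor}

Propositions~\ref{prop:K} and \ref{prop:gap} prove Theorem~\ref{thm:2}, and prove Theorem~\ref{thm:1} modulo torsion. It remains to show the following.

\begin{Proposition}\label{prop:tor}
Let $2\kappa>n+1$. If $r=0$, or if every fixed component has dimension at most eight, then $H^*(M;\Z)$ is torsion free.
\end{Proposition}

For a closed monotone symplectic manifold $X$, the Morse theoretic construction of the quantum product \cite{PSS} makes $QH^*(X)=H^*(X;\Z)[q^{\pm1}]$ into an associative ring, torsion included. We write $\pt$ for the generator of the top cohomology.

\begin{Lemma}\label{quantum}
Let $X$ be a closed connected symplectic manifold of dimension $2d\ge2$ with $b_{2i}(X)=1$ for $0\le i\le d$. Let $x\in H^2(X;\Z)$ be a positive multiple of the symplectic class. Suppose that one of the following holds in rational quantum cohomology.
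\begin{enumerate}
\item $c_1(X)=(d+1)x$, $\int_Xx^d=1$, and $x^{*(d+1)}=\pm q$.
\item $d=3$, $c_1(X)=3x$, $\int_Xx^3=2$, and $x^{*4}=\pm4qx$.
\end{enumerate}
Then $H^*(X;\Z)$ is torsion free.
\end{Lemma}

\begin{proof}
In case (1), $x*\pt=\pm q$ holds integrally, since $QH^{2d+2}=qH^0$ is torsion free. So $x$ is invertible and $QH^j\cong QH^{j+2}$. Since $QH^j=H^j(X;\Z)$ for $0\le j\le2d+1$, the claim follows.

In case (2), put $\ell=x^2/2$ and let $\epsilon=\langle x,\ell,\pt\rangle_1$. Rationally, $x*x=2\ell$, $x*\ell=\pt+\epsilon q$ and $x*\pt=\epsilon qx$. Thus $x^{*4}=4\epsilon qx$ and $\epsilon=\pm1$. It follows that $\pt*\pt=(x*\ell-\epsilon q)*\pt=q^2$. This holds integrally, because $QH^{12}=qH^6\oplus q^2H^0$ is torsion free. So $\pt$ is invertible.

Let $\alpha\in H^j(X;\Z)$ be a torsion class, so that $0<j<6$. Only curves of degree one contribute to $\pt*\alpha$. They have minimal area, so they are simple and cannot bubble. For a generic almost complex structure, those through a generic point therefore form a closed oriented surface $B$. Let $\pi\colon\mathcal C\to B$ be the universal curve and $\ev\colon\mathcal C\to X$ the evaluation map. Then $\pt*\alpha=q\,\ev_!\pi^*\pi_!\ev^*\alpha$. Since $H^*(B;\Z)$ is torsion free, $\pi_!\ev^*\alpha=0$. Hence $\alpha=0$.
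\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tor}]
We first show that $|C|=2^r$. By Proposition~\ref{prop:K}, the nonzero weights at $F_{\min}$ are the positive levels $a_F$, with multiplicity $n_F$, except that $r$ copies of $\Delta$ are replaced by $\Delta/2$. The analogous statement holds at $F_{\max}$. Let $\Pi=\prod_F(a_F!\,(\Delta-a_F)!)^{n_F}$, and compute the leading coefficient of $J_\Delta|_p$ at $z=1$ both from \eqref{prod} and from Lemma~\ref{poles}(2). If $r=0$, we get $|C|^\Delta/\Pi=1/\Pi$. If $r=1$, we get
$$\frac{|C|^\Delta\,((\Delta-1)!!)^2}{\Pi}=\frac1\Pi\left(\frac{\Delta!}{(\Delta/2)!}\right)^2=\frac{2^\Delta((\Delta-1)!!)^2}{\Pi}.$$
So $|C|=2^r$. If $r=0$, Lemma~\ref{hyper} now gives $x^{*(n+1)}=\pm q$, and Lemma~\ref{quantum}(1) applies to $M$.

Let $r=1$. By \eqref{split}, it suffices to show that each fixed component $F$ of dimension at least four is torsion free. Restoring $t$, we have
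$$J_1|_F=\frac{C\,\bigl(2x+z+2(a_*-a_F)t\bigr)}{(x+z)^{n_F}\prod_{F'\ne F}\bigl(x+z+(a_{F'}-a_F)t\bigr)^{n_{F'}}}.$$
A stable map of degree one has irreducible domain. So in (G2), the polar part at $z=0$ comes from the stable maps into $F$. Write $c_1(N_w)=d_wx$, and let $J_1^F$ be the degree one term of the $J$-function of $F$. By Riemann--Roch, the leading term of this polar part as $t\to\infty$ is $\prod_w(wt)^{-d_w}J_1^F$. The integers $d_w$ are given by Proposition~\ref{prop:K}. Comparing leading terms, we find
$$J_1^F=\frac{C/2}{(x+z)^{n_F}}\quad\text{if }a_F\ne a_*,\qquad
J_1^F=\frac{C(2x+z)}{(x+z)^{n_F}}\quad\text{if }a_F=a_*.$$

If $a_F\neq a_*$, then $c_1(F)=n_Fx$, and $\int_Fx^{n_F-1}=1$ by Lemma~\ref{euler}. The proof of Lemma~\ref{hyper} applies to $F$ with the trivial action, and gives $x^{*n_F}=\pm q$. If $a_F=a_*$, then $n_F$ is even by the symmetry of the levels, so $\dim F=6$ by our assumption. Then $c_1(F)=3x$, $\int_Fx^3=2$, and in the same way $x^{*4}=\pm4qx$. In both cases Lemma~\ref{quantum} applies.
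\end{proof}

\section{The case that $M$ is ten dimensional}\label{s:ten}

In this section we prove Theorem~\ref{thm:3}. Call a fixed component {\bf standard} if it has the integral cohomology groups of a complex projective space. By \eqref{split}, we must show that every fixed component is standard.

We will use the main theorem of \cite{LT}: a minimal manifold with exactly two fixed components has the integral cohomology ring of a projective space or of an odd dimensional quadric. In particular, we may assume that there are at least three components. We also need the following observation.

\begin{Lemma}\label{genus}
If $\Sigma$ is a fixed surface of positive genus, then there are at most $2\lambda_\Sigma+1$ fixed components.
\end{Lemma}

\begin{proof}
Choose $\alpha,\beta\in H^1(\Sigma)$ with $\alpha\beta\ne0$, and extend $\alpha\,e(N_\Sigma^-)$ and $\beta\,e(N_\Sigma^-)$ to $M$. The product of the extensions is a nonzero homogeneous polynomial of degree $2\lambda_\Sigma+1$ in $u$ and $t$. Odd classes vanish at each fixed point, so this polynomial is divisible by $u+a_Ft$ for every $F$.
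\end{proof}

We reverse the action freely in what follows.

\medskip\noindent{\bf Case I: $F$ is extremal.}
By Lemma~\ref{genus}, extremal surfaces are spheres. Since $n_{\min}+n_{\max}\le5$, one extremal component is a point or a sphere. By \eqref{split}, the groups $H_1(\,\cdot\,;\Z)$ of $M$, $F_{\min}$ and $F_{\max}$ agree, so they vanish. Hence $F$ is standard if $\dim F\le4$. If $F=F_{\min}$ has dimension six, the other components are two points. Then $H^7(M;\Z)=0$ and $H^8(M;\Z)=\Z$, so duality gives $H^3(F;\Z)=H^3(M;\Z)=0$. Again $F$ is standard.

\medskip\noindent{\bf Case II: $F$ is not extremal and has dimension four.}
We may assume that $\lambda_F=1$. By \eqref{split}, $H_3(M;\Z)=H^7(M;\Z)=0$. So $H^1(F;\Z)=H^3(M;\Z)$ has rank zero, and $H^2(F;\Z)=H^4(M;\Z)$ is torsion free. Hence $F$ is standard.

\medskip\noindent{\bf Case III: $F$ is not extremal and has dimension six.}
The other components are two points, and the weights at $F$ are $-k$ and $l$ for coprime positive integers $k,l$. If $k>1$, the component of $M^{\Z_k}$ containing $F$ is an eight dimensional minimal manifold whose only fixed components are $F$ and a point. So $F$ is standard by \cite{LT}. The same holds if $l>1$. If $k=l=1$, then $\Gamma_F=0$, and $a_F=1$ by Lemma~\ref{euler}. Thus $\kappa=\Gamma_{\min}\ge5$, and Theorem~\ref{thm:1} applies.

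\medskip\noindent{\bf Case IV: $F$ is a surface with $\lambda_F=1$.}
If $F$ has positive genus, then $b_7=b_3>0$. By the previous cases, there must be a fixed surface with $\lambda=3$. So there are four components, contradicting Lemma~\ref{genus}.

\medskip\noindent{\bf Case V: $F=\Sigma$ is a surface with $\lambda_\Sigma=2$.}
Suppose that its genus $g_\Sigma$ is positive. Every other component is a point or a sphere.

Let $j>1$, and let $Z_j$ be the component of $M^{\Z_j}$ containing $\Sigma$. All the odd cohomology of $Z_j$ comes from $\Sigma$. By Poincar\'e duality, $\Sigma$ has as many positive as negative weights divisible by $j$. So its weights are $\pm k,\pm l$, where $k$ and $l$ are coprime, and $\Gamma_\Sigma=0$.

For each component $Z$ of each $M^{\Z_j}$, $j\ge1$, the moment map and its negative give two formulas for the Poincar\'e polynomial of $Z$. Differentiating at $-1$ shows that the positive and negative weights divisible by $j$ are equal in number, if the weights at $F$ are counted $\chi(F)$ times. Multiplying by $\varphi(j)$ and summing gives $\sum_F\chi(F)\Gamma_F=0$.

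Let the levels below $\Sigma$, with multiplicity, be $a_\Sigma-\alpha$ and $a_\Sigma-\beta$, where $\alpha\ge\beta$. Let those above be $a_\Sigma+\alpha'$ and $a_\Sigma+\beta'$, where $\alpha'\ge\beta'$. The last identity gives $\alpha+\beta=\alpha'+\beta'$, and Lemma~\ref{euler} gives $\alpha\beta=klm_2=\alpha'\beta'$. So $\alpha=\alpha'$ and $\beta=\beta'$. Let $A=\int_\Sigma x=m_3/m_2$. Then
$$m_4=m_5=m_2^2A=\frac{\alpha^2\beta^2A}{k^2l^2}.$$

Assume first that $\alpha>\beta$, so that the other components are four points. Let $p_1$ be the point of index two. By Lemma~\ref{euler}, the product of its positive weights is
$$\frac{\beta^2\cdot2\beta\cdot(\alpha+\beta)}{m_4}=\frac{2\beta(\alpha+\beta)}{\alpha^2}\cdot\frac{k^2l^2}{A}.$$
If $k>1$, then $Z_k$ is six dimensional with $b_3>0$. By \cite[Theorem 1]{T}, $b_2(Z_k)\ge2$, and so $Z_k$ contains all four points. Hence at least two positive weights at $p_1$ are divisible by $k$. The same holds for $l$, so the product is divisible by $k^2l^2$. Thus $2s(1+s)$ is an integer, where $s=\beta/\alpha\in(0,1)$. But none of the equations $2s(1+s)=1,2,3$ has a rational solution.

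So $\alpha=\beta$, and the extremal components are spheres of area $1$. Let $w_1,\dots,w_4$ be the weights at $F_{\min}$, and let $\Gamma=\kappa\alpha$ be their sum. The surface $\Sigma$ is not extremal in any larger component of any $M^{\Z_j}$. So every such component which is not fixed contains both spheres. Hence the weights at $F_{\max}$ are the $-w_i$. By Lemma~\ref{isotropy}, the multisets $\{w_i\}$ and $\{-w_i\}$ agree modulo the largest weight $W$ at $F_{\min}$, each $w_i$ divides $2\alpha$, and $kl$ divides $\alpha$. By Lemma~\ref{euler},
$$w_1w_2w_3w_4=4k^2l^2/A.$$
Any $j>1$ dividing $k$ or $l$ divides exactly two of the $w_i$. It follows that $A$ divides $4$, that an odd prime divides exactly two of the $w_i$ or none, and that at most two of the $w_i$ are even.

If $W>1$, the weights less than $W$ are permuted by $w\mapsto W-w$. So the weights are $\{W,W,w,W-w\}$ or $\{W,W/2,w,W-w\}$; the multiset $\{W,W,W,W/2\}$ has too many even elements. In the first case, faithfulness implies that $w$ and $W-w$ are each coprime to the other three weights, so they divide $4$. In the second case, $w$ and $W-w$ are odd, and a prime dividing either one would divide exactly one weight or all four; so both equal $1$. Altogether, the weights are
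$$\{1,1,1,1\},\quad\{2,1,1,1\},\quad\{2,2,1,1\},\quad\{3,3,2,1\},\quad\text{or}\quad\{5,5,4,1\}.$$
The last is impossible, since $20$ would divide $2\alpha$ while $\kappa\alpha=15$.

We finish by computing $c_1c_4[M]$ in two ways. Write $\chi_y(M)=\sum\chi^iy^i$. The formula $\chi_y(M)=\sum_F(-y)^{\lambda_F}\chi_y(F)$ of \cite{HBJ} shows that $(-1)^i\chi^i$ is $1-g_\Sigma$ for $i=2,3$, and is $1$ otherwise. The identity of Libgober and Wood \cite{LW},
$$\sum_i(-1)^i\chi^i\,\bigl(i-\tfrac n2\bigr)^2=\tfrac n{12}c_n[M]+\tfrac16c_1c_{n-1}[M],$$
then gives $c_1c_4[M]=90+2g_\Sigma$. On the other hand, applying the localization formula to $\kappa(u+a_\Sigma t)\,c_4^{S^1}(M)$ gives
$$c_1c_4[M]=\kappa(2+A)+4\Gamma\sum_i\frac1{w_i}.$$
Since $\kappa\le\Gamma/(kl)$, we have the following possibilities.
$$\begin{array}{c|c|c|c|c|c}
\text{weights}&kl&A&\kappa\le&4\Gamma\sum1/w_i&c_1c_4[M]\le\\ \hline
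\{1,1,1,1\}&1&4&4&64&88\\
\{2,1,1,1\}&1&2&5&70&90\\
\{2,2,1,1\}&1&1&6&72&90\\
\{2,2,1,1\}&2&4&3&72&90\\
\{3,3,2,1\}&3&2&3&78&90
\end{array}$$
Each row contradicts $g_\Sigma>0$. This completes the proof of Theorem~\ref{thm:3}.

\end{document}
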